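\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\{\!\{t\}\!\}}
\newcommand{\CP}{\mathbb{C}\{\!\{t\}\!\}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
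\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\mult}{mult}

\title{Tropical Critical Points of Toric Models for Arbitrary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tropical critical points of the likelihood function of a generically scaled toric model, with their multiplicities, for every model and every data vector over the Puiseux series. Boniface, Devriendt and Ho\c{s}ten found these points when the polytope of the model has a triangulation compatible with the data. We show that no triangulation can index them in general, and that a tree of regular subdivisions of quotient configurations always does. For smooth polytopes this gives a closed formula. We also characterize the complex scalings for which the generic answer is correct, and we find the valuation of the maximum likelihood estimate by linear programming.
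\end{abstract}

\section{Introduction}\label{sec:intro}
A toric, or log-linear, model is a family of distributions on $[n]$ parametrized by monomials. It is given by a scaling vector $c$ and a matrix $A=(a_1~\cdots~a_n)\in\Z^{k\times n}$ whose columns generate $\Z^k$ and whose row span $\row(A)$ contains $(1,\dots,1)$. By Birch's theorem \cite[Ch.~7]{Sul}, the critical points of the likelihood function for data $u$ are the vectors $\hat p=(c_i\theta^{a_i})_{i\in[n]}$ with
\begin{equation}\label{eq:lik}
\sum_{i=1}^n c_i\,\theta^{a_i}\,a_i\,=\,b,\qquad\text{where } b=Au.
\end{equation}
For generic $c$ and $u$, their number is the normalized volume of $Q_A=\conv(a_1,\dots,a_n)$ \cite{Ame}.

To describe how the critical points behave when some outcomes become rare, one takes $c$ and $u$ over the field $K=\CP$ of Puiseux series. The vectors $\hat q=\val(\hat p)$ are the \emph{tropical critical points}, and the \emph{multiplicity} $\mult(q)$ is the number of critical points with valuation $q$. We write $w=\val(u)$ and $\omega=\val(c)$. The scaling is \emph{generic} if its vector of leading coefficients lies in a suitable dense Zariski open set, which depends on $A$, $\omega$ and $b$. We assume this everywhere except in the results of Sections~\ref{sec:mle} and~\ref{sec:special}.

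The problem of finding tropical critical points goes back to Agostini et al.\ \cite{Ago}. It was studied for linear models and matroids in \cite{Ago,AEP} and for squared linear models in \cite{FSW}. Boniface, Devriendt and Ho\c{s}ten \cite{BDH} took up toric models with $\omega=0$ and generic $u$; scalings with $\omega\ne0$ appear in \cite{AOW}. The tropical critical points form the stable intersection of $\omega+\row(A)$ with the tropical affine space $L_{A,u}=\trop(u+\ker A)$. Theorem~4 of \cite{BDH} exhibits a cone $C_\tau\subseteq L_{A,u}$ for each basis $\tau$ of columns. Theorem~6 of \cite{BDH} gives all tropical critical points, one for each maximal simplex, provided that $Q_A$ has a regular triangulation such that $\row(A)$ meets $C_\tau$ for all its maximal simplices $\tau$. This hypothesis can fail even for four points in general position.

\begin{example}[A cubic surface]\label{ex:cubic}
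Let $\omega=0$ and
$$
A=\begin{pmatrix}1&1&1&1\\-1&1&0&0\\-1&0&1&0\end{pmatrix},\qquad w=(0,4,5,2).
$$
The critical points are $u+\mu\,(1,1,1,-3)$, where $(u_1+\mu)(u_2+\mu)(u_3+\mu)=\kappa\,(u_4-3\mu)^3$ and $\kappa=c_1c_2c_3/c_4^3$. The roots $\mu$ have valuations $0,3,3$. The tropical critical points are $(0,0,0,0)$ with multiplicity one and $(0,3,3,2)$ with multiplicity two. The latter lies in no cone $C_\tau$, because every point of $C_\tau$ has three coordinates that are entries of $w$.
\end{example}

In this paper we solve the problem for all $A$, $u$ and $\omega$. A \emph{flat} is a subspace $V\subseteq\R^k$ spanned by columns of $A$. Write $b=\sum_s b_st^s$ with $b_s\in\C^k$. The data enter through the numbers
$$
\beta(V)=\min\{s : b_s\notin V\otimes\C\}\in\Q\cup\{\infty\}.
$$
If $u$ has generic leading coefficients, then $\beta(V)=\min\{w_i: a_i\notin V\}$.

For a sequence $(S_1,\dots,S_r)$ of subsets of $[n]$ we always use the following notation. We put $V_0=0$ and $V_j=V_{j-1}+\spn(a_i: i\in S_j)$. We let $B_j$ be the family of images $\bar a_i$, $i\in S_j$, in the lattice $\Lambda_j=(\Z^k\cap V_j)/(\Z^k\cap V_{j-1})$.

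\begin{definition}
A \emph{tower} is a sequence $T=(S_1,\dots,S_r)$ with $V_r=\R^k$ in which each $S_j$ is either
\begin{itemize}
\item \emph{free}: $B_j$ is a circuit (a minimal linearly dependent family) of nonzero vectors, or
\item \emph{pinned}: $\beta(V_j)>\beta(V_{j-1})$, and $S_j$ is inclusion-minimal with this property.
\end{itemize}
The polyhedron $C_T$ consists of all $x\in\R^n$ for which there are $s_1\le\dots\le s_r$ with
$$
x_i=s_j\ \ (i\in S_j),\qquad x_i\ge s_j\ \ (a_i\in V_j\setminus V_{j-1}),\qquad s_j\le\beta(V_{j-1}),
$$
and with $s_j=\beta(V_{j-1})$ whenever $S_j$ is pinned.
\end{definition}

Our first result extends \cite[Theorem~4]{BDH} to the whole tropical affine space.

\begin{theorem}\label{thm:towers}
The space $L_{A,u}$ is the union of the polyhedra $C_T$ over all towers $T$. They have dimension $n-k$ and disjoint relative interiors. For generic $u$, the towers without free sets give exactly the cones $C_\tau$.
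\end{theorem}

Every $x\in\R^n$ has \emph{levels} $s_1<\dots<s_r$ and \emph{blocks} $S_1,\dots,S_r$, defined recursively until $V_r=\R^k$ by
$$
s_j=\min\{x_i: a_i\notin V_{j-1}\},\qquad S_j=\{i: a_i\notin V_{j-1},\ x_i=s_j\}.
$$
We call $x$ \emph{admissible} if $s_j\le\beta(V_{j-1})$ for all $j$. In that case $\beta(V_j)>s_j$, so $b_{s_j}$ has a class $y_j\in\Lambda_j\otimes\C$. This class is zero if and only if $s_j<\beta(V_{j-1})$.

Let $B$ be a finite family of nonzero lattice vectors. A \emph{face} of $B$ is the subfamily, possibly empty, lying on a face of the cone $\pos(B)$. Let $\vol(B)$ be the normalized volume of $\conv(0,B)$ in its span, with $\vol(\emptyset)=1$; thus $\vol(A)=\vol(Q_A)$. For a proper face $G$, let $\bar B$ be the image of $B\setminus G$ modulo $\spn G$. The \emph{subdiagram volume} $\sv(B/G)$ is the normalized volume of $\conv(0,\bar B)\setminus\conv(\bar B)$, and $\sv(B/B)=1$. For $y$ in the complex span of $B$, put
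$$
\nu(B,y)=\sum (-1)^m\,\vol(G_0)\,\sv(G_1/G_0)\cdots\sv(G_m/G_{m-1}),
$$
summed over all chains of faces $G_0\subsetneq\dots\subsetneq G_m=B$ with $m\geq0$ and $y\in\spn_\C G_0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$, $u$ and $\omega$ be arbitrary, and let $q\in\omega+\row(A)$ be rational. If $q$ is not admissible then $\mult(q)=0$. Otherwise
$$
\mult(q)=\prod_{j=1}^r\nu(B_j,y_j).
$$
\end{theorem}

The class $y_j$ lies in the span of a face $G$ of $B_j$ exactly when $\beta(V_{j-1}+\spn G)>s_j$. So the formula depends on the data only through $\beta$, and for generic $u$ only through $w$.

One does not have to search for the points $q$. In Theorem~\ref{thm:tree} we construct them block by block, as the terminal nodes of a tree of depth at most $k$ whose edges are cells of regular subdivisions. This also gives a formula without signs. For a tower $T$, let $\vol(T)$ be the product over $j$ of the full-dimensional normalized volumes in $\Lambda_j$ of the simplices $\conv(0,B_j)$ for pinned $S_j$ and $\conv(B_j)$ for free $S_j$. If $\vol(T)\neq0$, the affine span of $C_T$ meets $\omega+\row(A)$ in a single point $\hat q(T)$. The next statement is an unconditional form of \cite[Theorem~6]{BDH}.

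\begin{corollary}\label{cor:positive}
The tropical critical points are the points $\hat q(T)$ with $\vol(T)\ne0$ and $\hat q(T)\in C_T$. For generic $v\in\Q^n$ and small rational $\varepsilon>0$, the paths from the root to the terminal nodes of the tree for $\omega+\varepsilon v$ form a set $\mathcal T$ of towers, and
$$
\mult(q)=\sum_{T\in\mathcal T\,:\,\hat q(T)=q}\vol(T).
$$
\end{corollary}

Towers cannot be replaced by simplices. In Example~\ref{ex:notriang} there are $2^d$ distinct tropical critical points, while no triangulation has more than $d+1$ maximal simplices.

For smooth polytopes the answer has a closed form. We identify faces of $Q_A$ with subsets of $[n]$. For a facet $F$, let $\eta_F$ be the primitive integer linear form that vanishes on $F$ and is nonnegative on $A$. We say that $A$ is \emph{smooth along} a face $F_0$ if for each facet $F\supseteq F_0$ some column has $\eta_F=1$ and lies on all other facets containing $F_0$. This holds for all faces if $A$ consists of the lattice points of a smooth polytope, and for every $A$ if $F_0=Q_A$.

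\begin{theorem}\label{thm:smooth}
Let $\omega=0$, let $u$ be generic with $\min_i w_i=0$, and let $F_0$ be the smallest face containing $\{i:w_i=0\}$. If $A$ is smooth along $F_0$, then the tropical critical points are
$$
\hat q(G)=\sum_{\textup{facets }F\supseteq G}\Big(\min_{i\notin F}w_i\Big)A^T\eta_F,\qquad\text{with multiplicity}\quad\sum_{F_0\subseteq G'\subseteq G}(-1)^{\dim G-\dim G'}\vol(G').
$$
Here $G'$ runs over faces, and $G$ runs over the faces containing $F_0$ for which this multiplicity is nonzero.
\end{theorem}

Two further results concern scalings that are not generic. Theorem~\ref{thm:mle} computes the valuation of the maximum likelihood estimate for all positive $c$ and $u$, including the unscaled model. Theorem~\ref{thm:special} determines exactly which $c\in(\C^*)^n$ have the generic tropical critical points. For the other scalings of full ML degree it gives the sum of the tropical critical points and confines them to the convex hull of the generic ones. We do not determine all the individual points for such scalings, nor for scalings of smaller ML degree.

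Several ideas we use come from the study of \eqref{eq:lik} with $b=0$, that is, of critical points of Laurent polynomials. The leading systems of Section~\ref{sec:setup} are the leading term equations of Fukaya, Oh, Ohta and Ono \cite{FOOO} with a right-hand side. Esterov \cite[Theorem~1.8]{Est} counts the critical points of a generic complex Laurent polynomial by Euler obstructions, which Matsui and Takeuchi \cite{MT} express by subdiagram volumes; see also \cite{Sel}. The number $\nu$ is a version of that count, and we include a short proof. The growing height in our tree is modelled on the toric minimal model program as used by Gonz\'alez and Woodward \cite{GW}. Theorem~\ref{thm:mle} adapts the recursion of Judd and Rietsch \cite{JR} for the positive critical point. Flags of flats describe Bergman fans in \cite{AK}, and tropical root counts for general vertically parametrized systems are studied in \cite{Fel}.

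\medskip
\noindent\textbf{Organization.} Section~\ref{sec:setup} reduces \eqref{eq:lik} to triangular systems over $\C$. Section~\ref{sec:affine} proves Theorem~\ref{thm:towers}. Section~\ref{sec:subdiv} proves Theorem~\ref{thm:main}, builds the tree and deduces Corollary~\ref{cor:positive}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:smooth} and examples. The maximum likelihood estimate is treated in Section~\ref{sec:mle} and special scalings in Section~\ref{sec:special}.

\section{The likelihood equations and their leading systems}\label{sec:setup}
Quotients of $A$ need not lie in an affine hyperplane or generate their lattice. We therefore work with a general \emph{system} $(A,\omega,b)$. Here $A$ is any integer $k\times n$ matrix of rank $k$ without zero columns, $\omega\in\Q^n$ and $b\in K^k$. We count solutions $\theta\in(K^*)^k$ of \eqref{eq:lik}; for a toric model these are in bijection with the critical points. We view $\psi=\val(\theta)$ as a linear form on $\R^k$ and say that $\theta$ \emph{lies over} $x=\omega+A^T\psi$. We write $\lc$ for leading coefficients and put $\gamma=\lc(c)$.

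\begin{lemma}\label{lem:lead}
Let $p\in(K^*)^n$ satisfy $Ap=b$, let $x=\val(p)$, and let $V$ be a proper flat. Put $s=\min\{x_i:a_i\notin V\}$ and $S=\{i:a_i\notin V,\ x_i=s\}$. Then $s\le\beta(V)$ and $\sum_{i\in S}\lc(p_i)\,a_i\equiv b_s$ modulo $V\otimes\C$.
\end{lemma}
\begin{proof}
Reduce $\sum p_ia_i=b$ modulo $V$ and compare the terms of order at most $s$.
\end{proof}

Thus solutions lie only over admissible points. If $\theta$ lies over $x$, then $z=\lc(\theta)\in(\C^*)^k$ solves the \emph{leading system}
\begin{equation}\label{eq:lead}
\sum_{i\in S_j}\gamma_i\,z^{a_i}\,\bar a_i=y_j\quad\text{in }\Lambda_j\otimes\C,\qquad j=1,\dots,r.
\end{equation}
We attach such a system to each rational admissible $x\in\omega+\row(A)$. It is determined by the blocks and by the set of $j$ with $s_j=\beta(V_{j-1})$, so there are finitely many leading systems.

For a family $B$ of nonzero vectors of full rank in a lattice $\Lambda$, and $y\in\Lambda\otimes\C$, let $\rho(B,y)$ be the number of solutions $z\in\operatorname{Hom}(\Lambda,\C^*)$ of $\sum_{a\in B}\gamma_az^aa=y$ for generic $\gamma$. We put $\rho(\emptyset,0)=1$.

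\begin{proposition}\label{prop:product}
For generic $\gamma$, all solutions of \eqref{eq:lik} and of the leading systems are nondegenerate, and hence finite in number. The number of solutions of \eqref{eq:lik} over a rational admissible $x\in\omega+\row(A)$ is $\prod_j\rho(B_j,y_j)$.
\end{proposition}
\begin{proof}
Consider the scheme of pairs $(\gamma,z)$ satisfying \eqref{eq:lead}. In the coordinates $((\gamma_iz^{a_i})_i,z)$ it is cut out by $k$ affine equations with independent linear parts. So it is empty or smooth of dimension $n$. By generic smoothness, its fibre over a generic $\gamma$ is finite and reduced. In particular the numbers $\rho$ are finite.

Choose a splitting $\Z^k\cong\Lambda_1\oplus\dots\oplus\Lambda_r$ compatible with the flag $(V_j)$. Write $x=\omega+A^T\psi$, substitute $\theta=t^\psi z$ in \eqref{eq:lik}, and divide the $\Lambda_j$-component by $t^{s_j}$. Only columns outside $V_{j-1}$ contribute to this component, and $s_j\le\beta(V_{j-1})$. So we obtain $k$ equations over some ring $\C[[t^{1/N}]]$, and they reduce to \eqref{eq:lead} at $t=0$. By Hensel's lemma each solution of \eqref{eq:lead} lifts to exactly one solution over $x$, and the lift is nondegenerate.

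It remains to count the solutions $z=(z_1,\dots,z_r)$ of \eqref{eq:lead}. For $i\in S_j$, the monomial $z^{a_i}$ is $z_j^{\bar a_i}$ times a monomial in $z_1,\dots,z_{j-1}$. Suppose that the coefficients of the first $j-1$ blocks are fixed, and that these blocks have finitely many solutions $(z_1,\dots,z_{j-1})$. For generic $(\gamma_i)_{i\in S_j}$, each of them extends in $\rho(B_j,y_j)$ ways. So the count equals the product on a Zariski dense set of $\gamma$. The count is a constructible function, so this set contains a dense open set.
\end{proof}

We call $b$ \emph{nonfacial} if it is not in the $K$-span of a proper face of $A$. For a toric model this means $\eta_F(b)\ne0$ for all facets $F$, which holds for generic data and for positive data.

\begin{lemma}\label{lem:count}
Let $\gamma$ be generic.
\begin{itemize}
\item[i)] If the columns of $A$ lie in an affine hyperplane missing the origin and $b=0$, then \eqref{eq:lik} has no solution. In particular $\rho(A,0)=0$.
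\item[ii)] If $b$ is nonfacial, then \eqref{eq:lik} has $\vol(A)$ solutions. In particular $\rho(A,y)=\vol(A)$ for nonfacial $y\in\C^k$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{i)} The solution set is finite and is stable under a nontrivial one-parameter subgroup.

\emph{ii)} The $k$ equations are supported in $P=\conv(0,A)$. By Kouchnirenko's theorem \cite{Kou,Ber}, they have $\vol(A)$ solutions provided that their truncation to each proper face of $P$ has no solution in the torus. For a face missing $0$ this holds by i), applied in the span of the face. The columns on a proper face containing $0$ form a proper face of $A$, and $b$ is not in their span.
\end{proof}

\section{Towers in tropical affine spaces}\label{sec:affine}
By the fundamental theorem of tropical geometry \cite[\S3.2]{MS}, $L_{A,u}$ is the closure of the set of vectors $\val(p)$ with $p\in(K^*)^n$ and $Ap=b$. Note that $S_j$ is pinned if and only if $s=\beta(V_{j-1})$ is finite, $B_j$ is independent, and the class of $b_s$ is a combination of $B_j$ with all coefficients nonzero.

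\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Let $x=\val(p)$ with $Ap=b$. We build a tower with $x\in C_T$. Given $V_{j-1}\neq\R^k$, let $s_j$ and $S$ be as in Lemma~\ref{lem:lead} for $V=V_{j-1}$. If $s_j<\beta(V_{j-1})$, then $S$ is dependent modulo $V_{j-1}$, and we choose a circuit $S_j\subseteq S$. Otherwise $b_{s_j}$ is nonzero modulo $V_{j-1}$ and lies in the span of $S$, and we choose a minimal $S_j\subseteq S$ with this property. The $s_j$ weakly increase, so $x\in C_T$. Since $\bigcup_T C_T$ is closed, it contains $L_{A,u}$.

Conversely, let $x\in C_T$ be rational. Deleting one element from each free set of $T$ leaves a basis $\tau$. Let $(\ell_m)_{m\in\tau}$ be the dual basis. For $\lambda_i\in\C^*$ put
$$
p_i=\lambda_it^{x_i}\quad(i\notin\tau),\qquad p_m=\ell_m(b)-\sum_{i\notin\tau}\ell_m(a_i)\,p_i\quad(m\in\tau).
$$
Then $Ap=b$. If $m\in S_j$, then $\ell_m$ vanishes on $V_{j-1}$, so all terms of $p_m$ have valuation at least $s_j$. The coefficient of $t^{s_j}$ is an affine function of $\lambda$. It has a nonzero constant term if $S_j$ is pinned, and it involves the deleted element if $S_j$ is free. Hence $\val(p)=x$ for generic $\lambda$. Taking closures gives $C_T\subseteq L_{A,u}$.

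The parameters of $C_T$ are the $s_j$ of the free sets and the $x_i$ with $i\notin\bigcup S_j$. There are $n-k$ of them. All inequalities on them can be made strict at once. Indeed, a pinned $S_j$ has $\beta(V_{j-1})<\beta(V_l)$ for all $l\ge j$, so for each free $S_j$ we may take $s_j$ slightly above $s_{j-1}$, or very negative if $j=1$. Thus $\dim C_T=n-k$. A relative interior point of $C_T$ has blocks $S_1,\dots,S_r$, so it determines $T$.

Finally let $u$ be generic and let $\tau$ be a basis. There is exactly one tower of pinned sets with union $\tau$. It groups the elements $m\in\tau$ by increasing value of $\val\ell_m(b)=\min\{w_i:\ell_m(a_i)\ne0\}$. Its polyhedron is given by $x_m=\val\ell_m(b)$ for $m\in\tau$ and $x_i\ge\max\{x_m:\ell_m(a_i)\ne0\}$ for $i\notin\tau$. This is the cone $C_\tau$ of \cite{BDH}.
\end{proof}

\begin{example}[A cubic surface revisited]
In Example~\ref{ex:cubic}, the sequence $T=(\{1\},\{4\},\{2,3\})$ is a tower. Its first two sets are pinned at $0$ and $2$, and the last is free with $B_3=(1,-1)$. The polyhedron $C_T$ is the segment $\{(0,s,s,2):2\le s\le4\}$. We have $\hat q(T)=(0,3,3,2)$ and $\vol(T)=2$.
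\end{example}

\section{Multiplicities and subdivisions}\label{sec:subdiv}
We compute the factors in Proposition~\ref{prop:product} by applying that proposition to an auxiliary system.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lead} and Proposition~\ref{prop:product} it suffices to show $\rho=\nu$. We prove that
\begin{equation}\label{eq:rec}
\vol(B)=\sum_{G}\rho(G,y)\,\sv(B/G),
\end{equation}
where $G$ runs over the faces of $B$ with $y\in\spn_\C G$. Solving \eqref{eq:rec} for the term $G=B$ and iterating gives the sum over chains that defines $\nu$.

Choose a complex vector $y'$ in no proper flat of $B$, and consider the system $(B,0,y+ty')$. Every proper flat has $\beta\in\{0,1\}$. By Lemma~\ref{lem:count}~ii) there are $\vol(B)$ solutions, and we sort them by $\psi=\val(\theta)$.

If the first level $s_1$ were negative, then $y_1=0$ and $B_1$ would lie in the hyperplane $\psi=s_1$. Lemma~\ref{lem:count}~i) excludes this. So $\psi\ge0$ on $B$, and $G=\{a\in B:\psi(a)=0\}$ is a face. The case $G=B$ contributes $\rho(B,y)$.

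Let $G\neq B$. Then $\psi$ descends to the quotient by $\spn G$, and the block at the first positive level $s$ lies in the hyperplane $\psi=s$ of this quotient. Lemma~\ref{lem:count}~i) forces $s=\beta(\spn G)$. Hence $s=1$ and $y\in\spn_\C G$. No level exceeds $1$, so this block $S$ is the last one and spans the quotient. Conversely, every such $\psi$ is admissible. It contributes $\rho(G,y)\vol(\bar S)$ by Lemma~\ref{lem:count}~ii), where $\bar S$ is the image of $S$.

For fixed $G$, these forms $\psi$ correspond to the bounded facets $\conv(\bar S)$ of $\conv(\bar B)+\pos(\bar B)$. The pyramids $\conv(0,\bar S)$ tile the closure of $\conv(0,\bar B)\setminus\conv(\bar B)$, so their volumes add up to $\sv(B/G)$. This proves \eqref{eq:rec}.
\end{proof}

We now construct the points of nonzero multiplicity. Recall that a \emph{cell} of the regular subdivision of a point configuration with given heights is a set of points on which some affine function agrees with the heights, while lying strictly below them at all other points. The \emph{star} of a point is the union of the convex hulls of the cells containing it.

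\begin{definition}\label{def:tree}
The \emph{tree} of $(A,\omega,b)$ has nodes $(V,\phi,s)$, where $V$ is a flat and $\phi$ is a linear form on $V$. The root is $(0,0,-\infty)$, and a node is \emph{terminal} if $V=\R^k$.

At a nonterminal node, extend $\phi$ to a rational form $\tilde\phi$ on $\R^k$. For $s'\in\Q$, let $\Delta(s')$ be the regular subdivision of the following configuration in $\R^k/V$: the images $\bar a_i$ of the columns $a_i\notin V$, at heights $\omega_i'=\omega_i+\tilde\phi(a_i)$, and the origin, at height $s'$. It does not depend on $\tilde\phi$.

Let $s<s'\le\beta(V)$, and let $\{0\}\cup S$ be a cell of $\Delta(s')$ with $S\ne\emptyset$. Put $V'=V+\spn(a_i:i\in S)$, and extend $\phi$ to a form $\phi'$ on $V'$ by $\omega_i+\phi'(a_i)=s'$ for $i\in S$. Then $(V',\phi',s')$ is a child of $(V,\phi,s)$ if $\beta(V')>s'$ and the \emph{weight} $\nu\big((\bar a_i)_{i\in S},\,b_{s'}\bmod V\big)$ is nonzero.
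\end{definition}

The tree is finite. Indeed, if $s'<\beta(V)$, then Lemma~\ref{lem:count}~i) gives a relation $\sum_{S}\lambda_i\bar a_i=0$ with $\sum_S\lambda_i=1$. Hence $s'=\sum_S\lambda_i\omega_i'$ is determined by $S$. In words, we raise the origin from height $s$ to height $\beta(V)$. Children appear at the final height, and when the origin crosses the affine span of a lifted cell. We identify a path with its sequence of sets $S$, and its weight is the product of the weights along it.

\begin{theorem}\label{thm:tree}
\begin{itemize}
\item[i)] The map $(\R^k,\phi,s)\mapsto\omega+A^T\phi$ is a bijection from the terminal nodes to the tropical critical points. The multiplicity is the weight of the path from the root.
\item[ii)] Let $b$ be nonfacial and let $(V,\phi,s)$ be a nonterminal node other than the root. The total weight of the paths from it to terminal nodes is the normalized volume of the star of the origin in $\Delta(s+\varepsilon)$, for small $\varepsilon>0$. This volume is positive. Hence the tree has at most $1+kM$ nodes, where $M$ is the number of distinct tropical critical points.
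\end{itemize}
\end{theorem}
\begin{proof}
The set $\{0\}\cup S$ is a cell of $\Delta(s')$ if and only if $\phi$ has an extension $\psi$ to $\R^k$ with
\begin{equation}\label{eq:witness}
\omega_i+\psi(a_i)\ge s'\ \text{ for all }a_i\notin V,\quad\text{with equality exactly for }i\in S.
\end{equation}
In that case $\phi'=\psi|_{V'}$, so $\phi'$ is well defined.

\emph{i)} Take a path to a terminal node, with sets $S_j$ and heights $s_j$, and let $q$ be its image. By \eqref{eq:witness}, for $a_i\in V_j\setminus V_{j-1}$ we have $q_i\ge s_j$, with equality exactly on $S_j$. So the $S_j$ and $s_j$ are the blocks and levels of $q$. Thus $q$ determines the path and is admissible, and Theorem~\ref{thm:main} gives its multiplicity. Conversely, the blocks and levels of a tropical critical point $\omega+A^T\psi$ define a path, since $\psi$ satisfies \eqref{eq:witness} at each step.

\emph{ii)} By i), the total weight in question is the number of solutions of the quotient system $((\bar a_i),\omega',b\bmod V)$ over points $x$ with $\min_i x_i>s$. The right-hand side of this system is nonfacial, because a nonzero form that is nonnegative on the $\bar a_i$ pulls back to one that is nonnegative on $A$. So it suffices to prove the following claim. For any system with $b$ nonfacial and any rational $s<\beta(0)$, the number of solutions with $\min_ix_i>s$ is the volume of the star of the origin in the subdivision $\Delta(s+\varepsilon)$ at the root.

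We use induction on $k$, and compare $b$ with $b'=t^{s+\varepsilon}y'$, where $y'$ lies in no proper flat. Both systems have $\vol(A)$ solutions. The children of the root of height at most $s$, and their weights, are the same for $b$ and $b'$. By induction, so is the total weight below each of them. Hence both systems have equally many solutions with $\min_i x_i>s$. For $b'$ and small $\varepsilon$, the remaining children have height $s+\varepsilon$, and the condition $\beta(V')>s+\varepsilon$ forces $V'=\R^k$. They are the full-dimensional cells containing the origin, weighted by their volumes. This proves the claim.

A form $\psi$ as in \eqref{eq:witness} has $\omega_i+\psi(a_i)>s'$ for all $a_i\notin V'$. So the origin is a vertex of the subdivision $\Delta(s'+\varepsilon)$ of the child, and its star has positive volume. Thus every node lies on one of the $M$ paths to terminal nodes, and these have length at most $k$.
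\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
We use three facts on stable intersections \cite[\S3.6]{MS}, as in \cite[\S2]{BDH}. The tropical critical points, with multiplicities, form the stable intersection of $\omega+\row(A)$ and $L_{A,u}$, whose maximal cells all have weight one. Its support consists of the points of $\omega+\row(A)$ on maximal cells of $L_{A,u}$ transverse to $\row(A)$. It is the limit of the intersections with $\omega+\varepsilon v+\row(A)$, where a point counts with the index in $\Z^n$ of the sum of the two tangent lattices.

The tangent lattice of $C_T$ is the kernel of a surjection $\Z^n\to\Z^k$. The coordinates of this map are the $x_i$ for $i$ in pinned sets, and the differences $x_i-x_{i_j}$ in each free set $S_j$, for a fixed $i_j\in S_j$. Its composite with $A^T$ is block triangular with respect to the flag $(V_j)$ and has determinant $\pm\vol(T)$. So $C_T$ is transverse to $\row(A)$ exactly when $\vol(T)\ne0$, and the lattice index is then $\vol(T)$. With Theorem~\ref{thm:towers}, this gives the first statement.

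The translate $\omega+\varepsilon v+\row(A)$ meets only transverse polyhedra $C_T$, and only in their relative interiors. The blocks of such an intersection point are $T$. By Theorem~\ref{thm:tree}, these towers are exactly the paths in the tree. Letting $\varepsilon\to0$ gives the formula.
\end{proof}

\begin{example}[A cubic surface revisited]
Take $w=(0,\alpha,5,2)$ with $2<\alpha<5$ in Example~\ref{ex:cubic}. The root has two children, both of height $0$ and weight one: the terminal node $S=[4]$, which gives $\hat q=0$, and $S=\{1\}$. The latter has the single child $S=\{4\}$, of height $2$ and weight one. There $\beta(V)=\alpha$, $\bar a_2=1$, $\bar a_3=-1$ and $\omega_2'+\omega_3'=6$. If $\alpha\ge3$, the origin reaches the lifted segment at height $3$, which gives $(0,3,3,2)$ with multiplicity two. If $\alpha<3$, it stops below the segment, and the two cells of its star give $(0,\alpha,6-\alpha,2)$ and $(0,6-\alpha,\alpha,2)$.
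\end{example}

\section{Smooth polytopes and further examples}\label{sec:examples}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $q=A^T\psi$ be a tropical critical point. Since $\beta(0)=0$, Lemma~\ref{lem:count}~i) gives $s_1=0$. So $\psi\ge0$ on $A$, and $S_1$ is a face $G$. Admissibility gives $\beta(\spn G)>0$, that is, $G\supseteq F_0$. By smoothness the forms $\eta_F$ with $F\supseteq F_0$ are independent. Hence $\psi=\sum_{F\supseteq G}\psi_F\eta_F$ with all $\psi_F>0$.

We evaluate Theorem~\ref{thm:main} at any rational $\psi$ of this form. For $s\ge0$, the columns with $\psi(a_i)\le s$ lie in $\bigcap_{\psi_F>s}\ker\eta_F$, and by smoothness they span this space. So the positive levels are the values $\psi_F$, and $q$ is admissible if and only if $\psi_F\le\val\eta_F(b)$ for all $F\supseteq G$. At a positive level $s_j$, the forms $\eta_F$ with $\psi_F=s_j$ are coordinates on $\Lambda_j$, and $B_j$ consists of copies of the unit vectors. Thus $\nu(B_j,y_j)=\rho(B_j,y_j)$ is one if all coordinates of $y_j$ are nonzero, and zero otherwise. It follows that $\mult(q)=\nu(G,b_0)$ if $\psi_F=\val\eta_F(b)=\min_{i\notin F}w_i$ for all $F\supseteq G$, and $\mult(q)=0$ otherwise.

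For faces $F_0\subseteq G'\subsetneq G$, the image of $G\setminus G'$ modulo $\spn G'$ consists of nonnegative integer vectors and includes the unit vectors. So $\sv(G/G')=1$, and \eqref{eq:rec} reads $\vol(G)=\sum_{F_0\subseteq G'\subseteq G}\nu(G',b_0)$. M\"obius inversion on this Boolean interval completes the proof.
\end{proof}

In particular, for every $A$, the origin is the only tropical critical point whenever $\{i:w_i=0\}$ lies in no facet. This contains \cite[Theorems~7 and 8(1)]{BDH}. The converse follows from Theorem~\ref{thm:special}~i) below.

\begin{example}[Two independent random variables]
Let $Q_A$ be a product of two simplices of positive dimension, so that $w=(w_{ij})$ is a matrix. Let $I_0$ and $J_0$ be the sets of rows and columns of $w$ that contain a zero. The face $I\times J$, with $I\supseteq I_0$ and $J\supseteq J_0$, gives
$$
\hat q_{ij}=\mathbf 1_{i\notin I}\min_{l}w_{il}+\mathbf 1_{j\notin J}\min_{l}w_{lj}\qquad\text{with multiplicity}\quad\binom{|I_0|+|J_0|-2}{|J|-1-|I\setminus I_0|}.
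$$
To evaluate the alternating sum, write $\vol(I\times J)$ as the constant term of $(1+z)^{|I|-1}(1+z^{-1})^{|J|-1}$. For $w=\left(\begin{smallmatrix}0&1&1\\1&2&4\end{smallmatrix}\right)$ we obtain $\left(\begin{smallmatrix}0&1&1\\1&2&2\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&0&1\\0&0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1&0\\0&1&0\end{smallmatrix}\right)$, in agreement with \cite[\S5]{BDH}.
\end{example}

\begin{example}[More points than simplices]\label{ex:notriang}
Let $d\ge2$, and let $A$ be the configuration $0,e_1,\dots,e_d,2e_1,\dots,2e_d$ in $\Z^d$ with a row of ones added. Let $w\geq0$ vanish only at the vertex $0$. Then $A$ is smooth along this vertex, and each $m$-dimensional face containing it has volume $2^m$. By Theorem~\ref{thm:smooth} there are $2^d$ distinct tropical critical points, each of multiplicity one.

A maximal simplex has a nonzero vertex on every axis. So it contains either $0$ or one pair $\{e_l,2e_l\}$. Two maximal simplices containing $0$ overlap near $0$, and two containing $\{e_l,2e_l\}$ overlap near $\frac32e_l$. Hence every triangulation of $A$ has at most $d+1<2^d$ maximal simplices. No rule that assigns one point to each of them can produce all tropical critical points.
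\end{example}

\section{The tropical maximum likelihood estimate}\label{sec:mle}
Let $c,u\in\RP^n$ have positive entries; neither needs to be generic. Birch's theorem transfers to the real closed field $\RP$, so \eqref{eq:lik} has a unique positive solution. The corresponding $\hat p$, divided by $\sum_i u_i$, is the maximum likelihood estimate. We find its valuation as follows. Start with $V=0$ and $\phi=0$, and while $V\ne\R^k$ repeat these steps.
\begin{enumerate}
\item Let $P(s)$ be the polyhedron of extensions $\psi$ of $\phi$ with $\omega_i+\psi(a_i)\ge s$ for all $a_i\notin V$. Take the largest $s\le\beta(V)$ with $P(s)\ne\emptyset$.
\item Minimize $\psi(b_s)$ over $P(s)$. Let $S$ index the inequalities that are tight at every minimizer.
\item Replace $V$ by $V+\spn(a_i:i\in S)$, and $\phi$ by the common restriction of the minimizers to it.
\end{enumerate}

\begin{theorem}\label{thm:mle}
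The procedure is well defined and ends after at most $k$ rounds with $\val(\hat p)=\omega+A^T\phi$. This point does not depend on $\lc(c)$. It is a tropical critical point of the generically scaled model, where it has multiplicity $\prod_j\vol(B_j)$.
\end{theorem}
\begin{proof}
Write $\val(\hat p)=\omega+A^T\hat\psi$, with levels $s_j$ and blocks $S_j$. Assume inductively that $V=V_{j-1}$ and $\phi=\hat\psi|_V$. Then $\hat\psi\in P(s_j)$. By Lemma~\ref{lem:lead} we have $s_j\le\beta(V)$, and every extension $\psi$ of $\phi$ satisfies
$$
\sum_{i\in S_j}\lc(\hat p_i)\,\big(\omega_i+\psi(a_i)-s_j\big)=(\psi-\hat\psi)(b_{s_j}).
$$
The numbers $\lc(\hat p_i)$ are positive. If $s_j<\beta(V)$, the right side is zero, so $P(s)$ is empty for $s>s_j$. In either case step~1 finds $s=s_j$. The identity also shows that the minimizers in step~2 are the points of $P(s_j)$ at which all of $S_j$ is tight. One of them is $\hat\psi$, at which no other inequality is tight. So $S=S_j$, which completes the induction.

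Finally, $y_j$ is a positive combination of all of $B_j$. So it is nonfacial, and $\nu(B_j,y_j)=\vol(B_j)$.
\end{proof}

If the entries of $w$ are distinct, then $b_s$ is zero or a positive multiple of one column modulo $V$, and the result depends only on $w$ and $\omega$. With ties this can fail. For the cubic surface with $w=(0,\alpha,\alpha,2)$, $2<\alpha<3$ and generic positive $u$, the sign of $u_2-u_3$ decides between $(0,\alpha,6-\alpha,2)$ and $(0,6-\alpha,\alpha,2)$.

\section{Scalings in special position}\label{sec:special}
We finish by determining how generic the scaling has to be. The principal $A$-determinant $E_A$ is an integer polynomial in $c$. It vanishes at a point of the torus if and only if $\sum_{i\in G}c_i\theta^{a_i}a_i=0$ has a solution for some nonempty face $G$ of $Q_A$ \cite[Ch.~10]{GKZ}. If $c\in(\C^*)^n$ and $E_A(c)=0$, then the ML degree is less than $\vol(A)$ \cite[Theorem~13]{Ame}, so the generic answer cannot hold for nonfacial $b$. The next theorem covers all other complex scalings. Part~iii) is an analogue, for valuations, of Bernstein's criterion for the generic number of roots \cite{Ber}.

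\begin{theorem}\label{thm:special}
Let $b$ be nonfacial, $\val(c)=0$ and $E_A(\gamma)\ne0$, and put $D=\vol(A)$. Then there are $D$ critical points, counted with multiplicity. Let $q_1,\dots,q_D$ be their valuations, and let $\hat q_1,\dots,\hat q_D$ be the tropical critical points for a generic scaling of valuation zero.
\begin{itemize}
\item[i)] We have $\sum_l q_l=\sum_F\vol(F)\,\beta(\spn F)\,A^T\eta_F$, where $F$ runs over the facets of $Q_A$.
\item[ii)] We have $\sum_l\Phi(q_l)\le\sum_l\Phi(\hat q_l)$ for every convex $\Phi:\R^n\to\R$. In particular each $q_l$ lies in $\conv(\hat q_1,\dots,\hat q_D)$.
\item[iii)] The two multisets are equal if and only if every leading system \eqref{eq:lead} has finitely many solutions for this $\gamma$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathcal U$ be the affine variety of pairs $(c,b)$ with $E_A(c)\prod_ic_i\prod_F\eta_F(b)\ne0$, and let $Z\to\mathcal U$ be the solution scheme of \eqref{eq:lik}. Over $\mathcal U$, no truncation to a proper face of $\conv(0,A)$ has a solution. So $Z$ is closed in the product of $\mathcal U$ with the projective toric variety of this polytope. The map $Z\to\mathcal U$ is thus proper and affine, hence finite. The scheme $Z$ is open in the graph of $(c,\theta)\mapsto b$, so it is smooth of the same dimension as $\mathcal U$. Therefore the map is flat, and its degree is $D$ by Lemma~\ref{lem:count}. For every Laurent polynomial $g\in K[\theta^{\pm1}]$, the product $N_g=\prod g(\theta)$ over the $D$ solutions is then a regular function on $\mathcal U_K$.

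\emph{i)} For $g=\theta^m$, the function $N_g$ is a unit defined over $\C$. It is therefore a constant times a product of powers of the $c_i$, of the factors of $E_A$, and of the $\eta_F(b)$. Taking valuations gives $\sum\val(\theta)=\sum_F\beta(\spn F)\,\xi_F$, with linear forms $\xi_F$ that depend only on $A$. To find $\xi_F$, take a generic scaling and $b=y+ty'$, with $y$ general in $\spn_\C F$ and $y'$ general. The right side is then $\xi_F$. By the proof of \eqref{eq:rec}, the only nonzero valuation of a solution is $\eta_F/d$, where $d=\sv(A/F)$ is the least positive value of $\eta_F$ on $A$. It occurs $d\vol(F)$ times. So $\xi_F=\vol(F)\,\eta_F$.

\emph{ii)} Fix $b$ and write $N_g=H/E_A^e$ with $H\in K[c^{\pm1}]$. Let $v(g)$ be the least valuation of a coefficient of $H$, and let $\mathcal D(c)$ be the set of scalings with the same leading terms as $c$. Then $\val N_g(c)\ge v(g)$. For $H\neq0$, equality holds exactly when the initial form of $H$ is nonzero at $\gamma$. Zeros of an initial form in the torus lift to zeros of the polynomial \cite[Proposition~3.1.5]{MS}, so
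\begin{equation}\label{eq:disc}
\val N_g(c)=v(g)<\infty\quad\Longleftrightarrow\quad N_g\text{ has no zero in }\mathcal D(c).
\end{equation}
For $g=\sum g_m\theta^m$ put $\trop g(\psi)=\min_m(\val g_m+\psi(m))$. We have $\val g(\theta)\ge\trop g(\val\theta)$, and we say that $g$ is \emph{exact} at $\theta$ if equality holds. Let $\Sigma_g(c)$ be the sum of $\trop g(\val\theta)$ over the solutions for $c$, and let $\hat\Sigma_g$ be its value for a generic scaling. Evaluating $N_g$ at a generic scaling gives $v(g)\ge\hat\Sigma_g$. So if $g$ is exact at all solutions for $c$, then
\begin{equation}\label{eq:chain}
\Sigma_g(c)=\val N_g(c)\ge v(g)\ge\hat\Sigma_g.
\end{equation}
Generic leading coefficients make $g$ exact at these points without changing $\trop g$. On a finite set, every convex function is a limit of positive multiples of functions $-\trop g$. This proves the inequality. For the last assertion, let $\Phi$ be the distance to the convex hull.

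\emph{iii)} Suppose that all leading systems for $\gamma$ have finitely many solutions. Fix a generic scaling $c^\circ$, and let $\Xi$ be the finite set of solutions of all leading systems for $c$ and for $c^\circ$. Given $\trop g$, choose the leading coefficients of $g$ so that no nonempty subsum of $\sum\lc(g_m)z^m$ vanishes at a point of $\Xi$. Then $g$ is exact, hence nonzero, at every solution for every scaling in $\mathcal D(c)\cup\mathcal D(c^\circ)$. By \eqref{eq:disc}, $\Sigma_g(c)=v(g)=\hat\Sigma_g$. The functions $\trop g$ span the space of all functions on a finite set, so the multisets agree.

Conversely, suppose that the multisets agree and that the leading system at $x=A^T\psi$ has infinitely many solutions. Choose one, $z$, that differs from $\lc(\theta)$ for all solutions $\theta$ of \eqref{eq:lik}, and put $\theta'=t^\psi z$. Choose a basis $\tau\subseteq\bigcup S_j$ such that $\tau\cap S_j$ gives a basis of $V_j/V_{j-1}$ for each $j$, and let $(\ell_m)$ be the dual basis. Put $R=b-\sum_ic_i\theta'^{a_i}a_i$. Admissibility and \eqref{eq:lead} give $\val\ell_m(R)>x_m$ for all $m\in\tau$. Adding $\ell_m(R)/\theta'^{a_m}$ to $c_m$ for each $m\in\tau$ thus gives a scaling $c'\in\mathcal D(c)$ for which $\theta'$ is a solution.

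Now let $g=\sum_{l=1}^k\lambda_l(\theta_l/\theta_l'-1)$ with $\lambda\in\C^k$ generic. No solution for $c$ has the same leading terms as $\theta'$, so $g$ is exact at all of them. Since the multisets agree, equality holds throughout \eqref{eq:chain}. By \eqref{eq:disc}, $N_g(c')\ne0$. This contradicts $g(\theta')=0$.
\end{proof}

\end{document}
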